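\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\OO}{\mathscr O}
\newcommand{\PP}{\mathscr P}
\newcommand{\MM}{\mathscr M}
\newcommand{\LL}{\mathscr L}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title[Non-degeneracy of $p$-adic heights]{On the non-degeneracy of $p$-adic heights in higher rank, and the regulators of Katz $p$-adic $L$-functions}
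\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety with real multiplication over a totally real field, acquiring complex multiplication over a CM extension. We prove that cyclotomic $p$-adic heights on $A$ are non-degenerate in arbitrary Mordell--Weil rank $r$, for many of the Frobenius splittings of the Hodge filtration, once $p$ has more than $r(r-1)$ suitable supersingular factors. When the reflex field has large degree, we show that the regulators expected to govern the values and first derivatives of Katz $p$-adic $L$-functions are nonzero for most of the relevant CM types. We also prove non-degeneracy results in ranks two and three for non-CM elliptic curves over imaginary quadratic fields. These rest on a six exponentials theorem for semi-abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

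Let $A$ be a polarised abelian variety over a number field $F$, let $p$ be a prime, and put $L=\Qb_p$. We fix embeddings of $\Qb$ into $L$ and into $\C$. Choose a continuous homomorphism $\ell\colon F^\times\backslash\mathbf A_F^\times\to L$ and, for each $\sigma\colon F\to\Qb$, a complement $N_\sigma$ to the Hodge filtration in $H^1_{\rm dR}(A^\sigma/L)$. These choices give a $p$-adic height pairing
\begin{equation}\label{HP}
h_{\ell,N}\colon A(F)_L\times A(F)_L\to L,\qquad A(F)_L:=A(F)\otimes_\Z L
\end{equation}
(see \cite{MT,Za,Ne}). The complements that matter in Iwasawa theory are those stable under Frobenius, which we call \emph{refinements}. Schneider \cite{Sc} conjectured that \eqref{HP} is non-degenerate when $\ell$ is cyclotomic, $A$ is ordinary and $N$ is the unit root refinement. Non-degeneracy is also what is needed, for other reduction types, to pass from a main conjecture to a $p$-adic Birch and Swinnerton-Dyer formula \cite{PR}.

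The general theorems in the literature concern rank one. Bertrand \cite{Be} treated CM elliptic curves. Bernardi and Perrin-Riou \cite{BPR} treated supersingular elliptic curves over $\Q$, and their argument has been extended to modular forms in \cite{BPS,BSW,AKS}. Burungale and Disegni \cite{BD} proved generic non-vanishing for CM abelian varieties in anticyclotomic towers. In higher rank one can check a given pair $(A,p)$ numerically and propagate the result in a family by continuity \cite{Wu}, but we know of no general theorem; compare \cite[Problem 15.1]{Ba}.

The main result of this paper is a non-degeneracy theorem for cyclotomic heights on CM abelian varieties that allows any rank. We also obtain results for ordinary CM abelian varieties and for elliptic curves without CM. None of them assumes anything about $L$-functions or Tate--Shafarevich groups.

We do not prove Schneider's conjecture itself. The unit root pairing in rank at least two remains out of reach, and so does the cyclotomic pairing on a rank two elliptic curve over $\Q$.

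\subsection{Non-degeneracy on CM abelian varieties}\label{sec:cmintro}

\subsubsection*{Assumptions}
Let $F$ be totally real, and let $M\subset\End^0(A)$ be a totally real field of degree $\dim A$. We take the polarisation $\phi$ to be $M$-linear. Suppose that there is a CM quadratic extension $E/F$ such that $B=A_E$ has complex multiplication by a CM quadratic extension $K$ of $M$.

The reflex field $K^*\subset E$ is generated by the traces of the elements of $K$ on $\Lie B$. Put
$$F^*=F\cap K^*,\qquad d=[F^*:\Q].$$
Fix an embedding $\tau\colon K\to\Qb$ and an $M$-subspace $\Gamma\subset A(F)_\Q$ of dimension $r\geq1$; the case of most interest is $\Gamma=A(F)_\Q$. We study \eqref{HP} on the $r$-dimensional direct summand
$$V=\Gamma\otimes_{M,\tau}L\subset\Gamma\otimes_\Q L.$$

\subsubsection*{Supersingular refinements}
Let $\wp_1,\dots,\wp_m$ be primes of $F$ of good reduction, with $F_{\wp_i}=\Q_p$, which are inert in $E$ and lie above distinct primes of $F^*$. At each of them, Frobenius has two eigenlines on the $\tau|_M$-part of $H^1_{\rm dR}$, and both are complements to the Hodge line (Lemma \ref{frob}). Fix any $M$-stable complements at the remaining embeddings of $F$. This gives $2^m$ cyclotomic pairings $h_\epsilon$ on $V$, indexed by $\epsilon\in\{\pm1\}^m$.

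\begin{thm}\label{MT}
If $m>r(r-1)$, then at least $2^{m-r}$ of the pairings $h_\epsilon$ are non-degenerate. Moreover, for every $\eta>0$, the proportion of degenerate ones is $O(m^{-1/2+\eta})$, with a constant depending only on $r$ and $\eta$.
\end{thm}

\begin{example}
Let $J$ be the Jacobian of $y^2=x^q+a$, where $q$ is an odd prime and $a$ a nonzero integer. Take $F=M=\Q(\mu_q)^+$ and $A=J_F$. Then $F^*=F$, and $\dim_MA(F)_\Q=\rank J(\Q)$ by Hilbert's Theorem 90. Every prime $p\equiv-1\pmod q$ not dividing $2a$ gives $m=(q-1)/2$. For these $p$ the theorem applies whenever $J(\Q)$ has rank two and $q\geq7$, or rank three and $q\geq17$, and so on.
\end{example}

\subsection{Regulators for Katz $p$-adic $L$-functions}
Keep the assumptions on $A$, and let $p$ be any prime. At each embedding there is a unique $K$-stable complement to the Hodge filtration. Let $h^{\rm cm}$ be the resulting cyclotomic pairing. If $A$ is potentially ordinary above $p$, this is the unit root pairing.

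For $\sigma\colon F\to\Qb$, let
$$u_\sigma\colon V\to L$$
be the $p$-adic logarithm of $A^\sigma$, followed by a coordinate on the $\tau|_M$-eigenline of $\Lie A^\sigma$. For a set $I$ of embeddings of $F$, write $u_I=(u_\sigma)_{\sigma\in I}$ and, in a basis of $V$, put
$$R_I=\det\begin{pmatrix}h^{\rm cm}&{}^tu_I\\u_I&0\end{pmatrix}.$$
Thus $R_I\neq0$ if and only if $\ker u_I$ has dimension $r-|I|$ and $h^{\rm cm}$ is non-degenerate on it.

Suppose for a moment that $p$ splits completely in $E$. Changing the CM type attached to $(B,\tau)$ at the embeddings in $I$ gives another Katz $p$-adic $L$-function. Burungale and Disegni \cite[\S1.2]{BD}, extending a conjecture of Rubin \cite{Ru}, suggest that for $|I|\leq r$ its cyclotomic order of vanishing at the character of $B$ is $r-|I|$, where $r$ is the analytic rank. They also expect a $p$-adic regulator to give the leading term, and $R_I$ is the natural candidate. We prove that it is usually nonzero in the two cases that correspond to a value and to a first derivative.

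\begin{thm}\label{MT2}
Let $p$ be any prime.
\begin{enumerate}
\item If $d>r(r-1)$, then $R_I\neq0$ for a proportion at least $(1-r(r-1)/d)^r$ of the sets $I$ with $|I|=r$.
\item If $d>2r(r-1)$, then $R_I\neq0$ for a proportion at least $(1-2r(r-1)/d)^{r-1}$ of the sets $I$ with $|I|=r-1$.
\end{enumerate}
\end{thm}

The relation between $R_I$ and Katz $p$-adic $L$-functions is not proved here.

\subsection{Elliptic curves without complex multiplication}
Now let $E$ be an imaginary quadratic field with complex conjugation $c$, and let $C/E$ be an elliptic curve without CM. Let $p$ be a prime that splits in $E$, such that $C$ has good reduction above $p$. The reduction may be ordinary or supersingular. There are four refinements (Lemma \ref{frob}), so each $\Z_p$-extension of $E$ has four height pairings, defined up to a scalar.

\begin{thm}\label{MT3}
Let $\Gamma\subset C(E)_\Q$ be a subspace. Assume one of the following:
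\begin{enumerate}
\item[(a)] $C$ is defined over $\Q$, the space $\Gamma$ is $c$-stable, and the two eigenspaces of $c$ on $\Gamma$ have dimensions $2$ and $1$ in some order;
\item[(b)] $C$ is not isogenous to $C^c$ over $\Qb$, and $\dim\Gamma=2$.
\end{enumerate}
Then for every $\Z_p$-extension of $E$, with at most one exception, at least one of the four height pairings is non-degenerate on $\Gamma\otimes L$. In case {\rm(a)}, an exception can only be the cyclotomic or the anticyclotomic extension.
\end{thm}

Case (a) covers every non-CM elliptic curve of rank two over $\Q$ and every imaginary quadratic field over which its rank is three.

\subsection{Context and strategy of proof}
Changing the complement at one embedding changes the height by a multiple of $u_\sigma\otimes u_\sigma$. In rank one this already shows that two refinements cannot both give zero, which is the argument of \cite{BPR}. In higher rank one must control the kernels of the $u_\sigma$. They are not spanned by rational points, so the analytic subgroup theorem does not apply to them.

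For CM abelian varieties we show that these kernels are close to being in general position (Proposition \ref{GP}). The method is Waldschmidt's \cite{W1}, in the determinant form introduced by Laurent \cite{La}. For a general simple abelian variety of dimension $g$ over $\Q$, it bounds the $p$-adic rank from below by $rg/(r+2g)$, which is less than $r/2$ \cite{W2}. Complex multiplication removes this loss, because we can discard half of the conjugates of $B$ and differentiate along all but one of the eigenspaces of $K$. The use of eigenspaces goes back to Bertrand and Masser \cite{BM}, and our choice of an extremal subgroup is in the manner of Roy \cite{Ro}.

Theorem \ref{MT2} also needs the quadratic form $h^{\rm cm}$ to be nonzero. We get this by adapting Bertrand's idea \cite{Be} that a CM height is a linear form in logarithms.

In Theorem \ref{MT3}(a) the logarithms have a common kernel, so the heights themselves must enter. If all the pairings are degenerate, we find two independent points with proportional logarithms on a semi-abelian variety of toric rank at least three. Theorem \ref{six} rules this out. For tori it is the $p$-adic six exponentials theorem \cite{Se}. In general the N\'eron--Tate height makes the arithmetic and analytic estimates have the same order of magnitude, and we separate them by using division points.

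\section{Proofs}

\subsection{Heights}
Let $G$ be a commutative algebraic group over $L$. A point is \emph{bounded} if it generates a relatively compact subgroup. The logarithm is a homomorphism from the group of bounded points to $\Lie G$, and its kernel is the torsion subgroup.

Let $X$ be an abelian variety over $L$, and let $\PP$ be the Poincar\'e biextension of $X\times X^\vee$ by $\Gm$. A \emph{local height} is a locally analytic function $\lambda\colon\PP(L)\to L$ which is additive for both partial group laws and satisfies $\lambda(tz)=\log_pt+\lambda(z)$. The difference of two local heights is a locally analytic bi-additive function on $X\times X^\vee$, and hence is a bilinear form in the logarithms.

Each complement $N$ to $\Fil^1$ in $H^1_{\rm dR}(X)$ determines a local height $\lambda_N$, with the following properties \cite{MT,Za,Co}.
\begin{enumerate}
\item[(H1)] Up to sign, $\lambda_N-\lambda_{N'}$ is given by the bilinear form
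$$N-N'\in\Hom(H^1_{\rm dR}/\Fil^1,\Fil^1)=\Hom(\Lie X^\vee,(\Lie X)^*).$$
\item[(H2)] If $b\in\End X$ preserves $N$, then $\lambda_N$ is compatible with the canonical isomorphism $(b\times1)^*\PP\cong(1\times b^\vee)^*\PP$.
\end{enumerate}

Now let $X$ be defined over a number field $F$. At each place $v$, the biextension has a canonical metric for which $\log\|\cdot\|_v$ is bi-additive. Call $z\in\PP(F)$ \emph{integral} if $\|z\|_v=1$ for all finite $v$. Given $(P,Q)\in X(F)\times X^\vee(F)$, finiteness of the class group shows that there is an integral $z$ above $(P,Q)$ after replacing $P$ by a positive multiple.

Write $\ell=\sum_\sigma\ell_\sigma\log_p\circ\,\sigma$ on $(\OO_F\otimes\Z_p)^\times$. The cyclotomic case is $\ell_\sigma=1$ for all $\sigma$. For integral $z$, the height is
\begin{equation}\label{hdef}
h_{\ell,N}(P,Q)=\sum_\sigma\ell_\sigma\,\lambda_{N_\sigma}(\sigma z),
\end{equation}
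and $\sum_\sigma\log\|\sigma z\|_\C$ is a nonzero multiple of the N\'eron--Tate pairing of $P$ and $Q$. Composing \eqref{hdef} with the polarisation gives \eqref{HP}.

Let $G_Q$ be the restriction of $\PP$ to $X\times\{Q\}$, an extension of $X$ by $\Gm$. Its integral points are bounded.

\begin{lm}\label{basic}
\begin{enumerate}
\item If $X$ is an elliptic curve, then $h_{\ell,N}$ is symmetric.
\item Let $z_i\in G_Q(F)$ be integral points above $P_i\in X(F)$, and let $v=\sum y_iP_i$ with $y_i\in L$. Suppose that $\log\sigma v=0$ for every $\sigma$. Then
$$\beta_\sigma(v,Q):=\sum_iy_i\log\sigma z_i$$
lies in $\Lie\Gm=L$, and $h_{\ell,N}(v,Q)=\sum_\sigma\ell_\sigma\beta_\sigma(v,Q)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The biextension of an elliptic curve is symmetric. A local height and its transpose differ by an antisymmetric form on the line $\Lie X$, so they agree.

(2) On the bounded points of $G_Q^\sigma$, a local height is the logarithm followed by a linear retraction onto $\Lie\Gm$. Now apply \eqref{hdef}.
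\end{proof}

\subsection{CM theory}
We use the notation of \S\ref{sec:cmintro}, and refer to \cite{Sh} for the basic theory. Put $g=\dim A$ and $\OO=K\cap\End B$. The nontrivial automorphism $c$ of $E/F$ acts on $K$ by complex conjugation. Separating the eigenspaces of $c$ shows that $K\Gamma\subset B(E)_\Q$ has dimension $r$ over $K$.

Each $\sigma\colon F\to\Qb$ has a unique extension $\tilde\sigma$ to $E$ such that $\tau$ occurs in $\Lie B^{\tilde\sigma}$. The $\tau$-eigenline is then the line used to define $u_\sigma$.

Call $\sigma$ and $\sigma'$ \emph{equivalent} if they agree on $F^*$. There are $d$ classes, all of the same size. If $\sigma$ and $\sigma'$ are inequivalent, then $B^{\tilde\sigma}$ and $B^{\tilde\sigma'}$ have different CM types. They are therefore non-isomorphic simple objects in the isogeny category of abelian varieties over $\Qb$ with an action of $K$.

\begin{lm}\label{frob}
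In each of the following cases, the crystalline Frobenius $\varphi$ has exactly two eigenlines, and neither is the Hodge line:
\begin{enumerate}
\item the $\tau|_M$-part of $H^1_{\rm dR}(A/F_{\wp_i})\otimes L$, with $\wp_i$ as in Theorem \ref{MT};
\item $H^1_{\rm dR}(C/\Q_p)\otimes L$, for a non-CM elliptic curve $C/\Q_p$ with good reduction.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Since $\wp_i$ is inert in $E$, we have $\varphi a=\bar a\varphi$ for $a\in K$. So the invertible map $\varphi$ exchanges the two eigenlines of $K$, one of which is the Hodge line. This gives both assertions.

(2) The eigenvalues are distinct because $a_p^2\neq4p$. If $\varphi$ preserved the Hodge line, a nonzero multiple of the Frobenius endomorphism of the reduction would lift to $C$ \cite[Theorem 3.15]{BO}. Then $C$ would have CM.
\end{proof}

\subsection{Logarithms in general position}
Let $X$ be an abelian variety of dimension $n$ over $\Qb$. Let $Y\subset X(\Qb)$ be a finitely generated subgroup, and $W\subset\Lie X$ a $\Qb$-subspace. For an abelian subvariety $H$, put
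$$a(H)=\codim(W+\Lie H),\qquad b(H)=\rank(Y/Y\cap H)+2\dim(X/H).$$
The next lemma is a $p$-adic case of Waldschmidt's algebraic subgroup theorem \cite{W1}. We include a proof of the form we need.

\begin{lm}\label{wald}
Suppose that the $L$-span $U$ of $W$ and $\log Y$ has codimension $e\geq1$ in $\Lie X\otimes L$. Then $a(H)/b(H)\geq e/2n$ for some $H\neq X$.
\end{lm}

\begin{proof}
If $e=n$, take $H=0$. Otherwise suppose that the conclusion fails. The pairs $(a(H),b(H))$ take finitely many values, so we can choose $\theta>2n/e$ with $\theta a(H)<b(H)$ for all $H\neq X$. For a large integer $S$, put
$$T=\lfloor S^\theta\rfloor,\qquad D=\lfloor S^{\theta-2}\rfloor.$$
Implied constants will not depend on $S$.

Embed $X$ in a projective space, with the origin in the chart $\xi_0\neq0$. Let $\xi=(1,\xi_1,\xi_2,\dots)$ be the affine coordinates. Choose linear coordinates on $U$ so that $\exp$ and $\xi\circ\exp$ are analytic on the closed unit polydisc. Passing to a subgroup of finite index, we may assume that $Y$ is free and lies in the image of the polydisc of radius $1/p$. Let $Y(S)$ be the set of combinations of a fixed basis of $Y$ with coefficients in $[0,S]$.

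\emph{A nonzero determinant.} Suppose that a form of degree $D$ is nonzero on $X$ and vanishes to order $>nT$ along $W$ at each point of $Y(nS)$. Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph} then gives an abelian subvariety $H\neq X$ with
$$T^{\dim(X/H)-a(H)}\cdot|(Y(S)+H)/H|\ll D^{\dim(X/H)}.$$
Hence $S^{b(H)-\theta a(H)}\ll1$, which is false for large $S$. So there is no such form.

Take monomials $f_1,\dots,f_R$ of degree $D$ forming a basis modulo the ideal of $X$, so that $R\asymp D^n$. Fix finitely many bihomogeneous addition laws covering $X\times X$, and for $y\in Y$ let $\mathscr A_y$ be one that is valid at $(y,0)$. Let $\partial^t$ denote the monomials in a basis of $W$, viewed as invariant derivations. By the previous paragraph, the matrix with entries
$$\partial_x^t\,f_i\big(\mathscr A_y(\xi(y),\xi(x))\big)\big|_{x=0},\qquad y\in Y(nS),\quad|t|\leq nT,$$
has a nonzero $R\times R$ minor $\Delta$.

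\emph{Lower bound.} The entries lie in a fixed number field. Each is a polynomial of degree $O(D)$ in $\xi(y)$, and $\xi(y)$ has height $O(S^2)$. The derivatives of the $\xi_j$ are polynomials in $\xi$. Hence the coefficients of these polynomials in $\xi(y)$ have a common denominator and archimedean absolute values bounded by $\exp O(T\log S)$. Each row therefore has height $O(T\log S)$, and the product formula gives
$$\log|\Delta|_p\geq-O(RT\log S).$$

\emph{Upper bound.} Write $\tilde f_i=f_i\circ\xi\circ\exp=\sum_\kappa c_{i,\kappa}z^\kappa$ on $U$, so that $|c_{i,\kappa}|_p\leq\exp O(D)$. The entry in row $(y,t)$ is
$$\partial_z^t\big(\psi_y(z)^D\,\tilde f_i(\log y+z)\big)\big|_{z=0}.$$
Here $\psi_y(z)$ is the zeroth coordinate of $\mathscr A_y(\xi(y),\xi(\exp z))$, which is bounded independently of $y$. If $\tilde f_i$ is replaced by $z^\kappa$, Cauchy's inequality on the polydisc of radius $1/p$ bounds this expression by $p^{-|\kappa|}\exp O(T)$.

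Expand $\Delta$ multilinearly in its columns. Only $R$-tuples of distinct exponents $\kappa$ contribute, and for these $\sum|\kappa|\gg R^{1+1/(n-e)}$. Comparing with the lower bound gives $D^{n/(n-e)}\ll T\log S$. Hence $\theta e\leq2n$, a contradiction.
\end{proof}

\begin{prop}\label{GP}
Let $v\in V$ be nonzero. The embeddings $\sigma$ with $u_\sigma(v)=0$ lie in at most $r(r-1)$ equivalence classes.
\end{prop}

\begin{proof}
Suppose that $\sigma_1,\dots,\sigma_k$ are pairwise inequivalent, that $u_{\sigma_i}(v)=0$ for all $i$, and that $k>r(r-1)$. In particular $k\geq r$.

Let $X=\prod_iB^{\tilde\sigma_i}$, which has dimension $kg$. Let $Y\subset B(E)$ be a free subgroup spanning $K\Gamma$, embedded diagonally in $X$; its rank is $2gr$. Let $W$ be the sum of the eigenspaces of $K$ in $\Lie X$ other than that of $\tau$; its codimension is $k$. For $\alpha\in K$ and $P\in\Gamma$, the image of $\log(\alpha P)$ modulo $W$ is $\tau(\alpha)(u_{\sigma_i}(P))_i$. These vectors span a space of dimension at most $r-1$, so Lemma \ref{wald} gives
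\begin{equation}\label{mu}
\mu:=\max_{H\neq X}\frac{a(H)}{b(H)}\geq\frac{k-r+1}{2gk}.
\end{equation}

We claim that the maximum is attained by a $K$-stable subvariety. The function $\chi=\mu b-a$ is non-negative on all abelian subvarieties. The function $\dim H$ is modular, while $\rank(Y\cap H)$ and $\dim(W\cap\Lie H)$ are supermodular. Therefore
$$\chi(H+H')+\chi((H\cap H')^0)\leq\chi(H)+\chi(H').$$
It follows that there is a smallest $H_0$ with $\chi(H_0)=0$, and $H_0\neq X$. Every nonzero $\alpha\in\OO$ preserves $W$ and $Y_\Q$, so $\chi(\alpha H_0)=0$. Thus $H_0\subset\alpha H_0$, and equality holds by dimension. This proves the claim.

The factors of $X$ are simple and pairwise non-isogenous as abelian varieties with $K$-action. So $H_0$ is the product of all but $k'$ of them, for some $1\leq k'\leq k$. Since $Y$ injects into each factor,
$$\mu=\frac{k'}{2g(r+k')}\leq\frac{k}{2g(r+k)}.$$
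With \eqref{mu}, this gives $(k-r+1)(k+r)\leq k^2$. That is, $k\leq r(r-1)$, a contradiction.
\end{proof}

\subsection{The height of a single point}
We use the $p$-adic analytic subgroup theorem \cite{FP} in the following form. Let $G$ be a commutative algebraic group over $\Qb$, let $W\subset\Lie G$ be a $\Qb$-subspace, and let $\zeta\in G(\Qb)$ be bounded with $\log\zeta\in W\otimes L$. Then a positive multiple of $\zeta$ lies in a connected algebraic subgroup whose Lie algebra is contained in $W$.

\begin{lm}\label{single}
The quadratic form $v\mapsto h^{\rm cm}(v,v)$ on $V$ is nonzero.
\end{lm}

\begin{proof}
Take $P\in A(F)$ with nonzero image in $\Gamma$, and put $Q=\phi(P)$. Let $h$ be the cyclotomic pairing \eqref{hdef} for $B/E$ and the $K$-stable complements, with local heights $\lambda_s$ for $s\colon E\to\Qb$. Write $P=\sum_{\tau'}P_{\tau'}$ as a sum of $K$-eigenvectors in $B(E)_L$.

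The image of $P$ in $V$ is $v=P_\tau+P_{\bar\tau}$. The automorphism $c$ exchanges these two terms, fixes $Q$ and preserves $h$. Since $h$ restricts to twice the pairing over $F$, and $M$ is self-adjoint, we get $h^{\rm cm}(v,v)=h(P_\tau,Q)$. We show that this is nonzero.

Let $\mathbf T=\Hom(\OO,\Gm)$. Its Lie algebra $\Hom(\OO,L)$ has the embeddings $\tau'$ as an eigenbasis. Define two extensions by $\mathbf T$, of $B$ and of $B^\vee$ respectively:
$$G=\{(x,w):w_\alpha\in\PP_{(\alpha x,Q)}\},\qquad G'=\{(y,w):w_\alpha\in\PP_{(\alpha P,y)}\}.$$
In both, $w=(w_\alpha)_{\alpha\in\OO}$ is additive in $\alpha$ for the group law in the first variable. An element $b\in\OO$ acts on them by $x\mapsto bx$, $y\mapsto b^\vee y$ and $(w_\alpha)\mapsto(w_{\alpha b})$. For $G'$ this uses the isomorphism in (H2).

On each of $G^s$ and $G'^s$, the map $w\mapsto(\lambda_s(w_\alpha))_\alpha$ is a homomorphism to $\Lie\mathbf T$. It is $\OO$-equivariant, by (H2) in the case of $G'^s$. On bounded points it is therefore the logarithm followed by an equivariant retraction onto $\Lie\mathbf T$.

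For each $s$, the character $\tau$ occurs in exactly one of $\Lie B^s$ and $\Lie(B^\vee)^s$. Let $G_s$ be whichever of $G^s$ and $G'^s$ has an abelian quotient in which $\tau$ does \emph{not} occur. Let $\mathscr G$ be the push-out of $\prod_sG_s$ along the product map $\prod_s\mathbf T\to\mathbf T$. The $\tau$-eigenspace of $\Lie\mathscr G$ is then a line inside $\Lie\mathbf T$.

After replacing $P$ by a multiple, choose integral elements $z_\alpha$ above $(\alpha P,Q)$, additive in $\alpha$. Their conjugates define a bounded point $\zeta\in\mathscr G(\Qb)$. The sum of the retractions sends $\log\zeta$ to
$$\alpha\mapsto h(\alpha P,Q)=\sum_{\tau'}\tau'(\alpha)\,h(P_{\tau'},Q).$$
So the $\tau$-component of $\log\zeta$ is $h(P_\tau,Q)\cdot\tau$.

Suppose that it vanishes. Then a multiple of $\zeta$ lies in a connected subgroup $H$ whose Lie algebra has zero $\tau$-component. Replacing $H$ by $\sum_{b\in\OO}bH$, we may assume that it is $\OO$-stable. The only $\OO$-stable subtori of $\mathbf T$ are $0$ and $\mathbf T$, so $H\cap\mathbf T$ is finite and $H$ is an abelian variety.

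The functions $\log\|w_1\|_\C$ on the groups $G_s(\C)$ add up to a continuous homomorphism $\mathscr G(\C)\to\R$. It vanishes on the compact group $H(\C)$, and hence at $\zeta$. But its value at $\zeta$ is a nonzero multiple of the N\'eron--Tate pairing of $P$ and $\phi(P)$, which is positive. This is a contradiction.
\end{proof}

\subsection{Six exponentials on a semi-abelian variety}
We need a zero estimate that is uniform in the line bundle. The argument is that of Masser and W\"ustholz \cite{MW}. For a subset $\Xi$ of a commutative group, let $\Xi(i)$ be the set of sums of $i$ elements of $\Xi$.

\begin{lm}\label{zero}
Let $G$ be a connected commutative algebraic group of dimension $\delta$ over $\Qb$. Let $\overline G$ be an equivariant projective compactification, with an ample line bundle $\LL$, and let $\Xi\subset G(\Qb)$ be a finite set containing $0$. If a nonzero section $f$ of $\LL$ vanishes on $\Xi(\delta)$, then there is a connected algebraic subgroup $H\neq G$ with
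$$|(\Xi+H)/H|\cdot\deg_\LL\overline H\leq\deg_\LL\overline G.$$
\end{lm}

\begin{proof}
For $0\leq i\leq\delta$, put $Z_i=\{x\in G:f(x+\Xi(i))=0\}$. These sets are nested and nonempty, and have dimension less than $\delta$. So $\dim Z_i=\dim Z_{i+1}$ for some $i$. Let $Z$ be a component of $Z_{i+1}$ of that dimension, and let $H\neq G$ be the identity component of its stabiliser.

The set $\Omega=\{y\in G:y+Z\subset Z_i\}$ contains $\Xi$. It is a finite union of cosets of $H$, because each $y+Z$ is a component of $Z_i$. It is also the intersection of $G$ with a family of translates of the divisor of $f$, all numerically equivalent to $\LL$. Intersecting a closed subset of $\overline G$ with such a divisor does not increase the sum of the degrees of its irreducible components. The inequality follows.
\end{proof}

\begin{thm}\label{six}
Let $G$ be a semi-abelian variety over $\Qb$. Let $\gamma_1,\gamma_2\in G(\Qb)$ be bounded, $\Z$-linearly independent points generating a Zariski dense subgroup $Y$. If $\log\gamma_1$ and $\log\gamma_2$ are linearly dependent over $L$, then the maximal torus of $G$ has dimension at most $2$.
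\end{thm}

\begin{proof}
The logarithm of any nonzero element of $Y$ spans the line containing $\log Y$. If such an element lies in an algebraic subgroup, then so does a subgroup of finite index in $Y$. Hence
\begin{equation}\label{star}
\text{no nonzero element of $Y$ lies in a proper algebraic subgroup.}
\end{equation}
In particular the hypotheses pass to every nonzero quotient of $G$.

Suppose that the theorem fails. We divide $G$ by a subtorus, and then by its maximal abelian subvariety. So we may assume that $G$ is an extension $\pi\colon G\to X$ of an abelian variety by $\Gm^3$, and contains no nonzero abelian subvariety. Put $\delta=\dim G$.

\emph{Step 1: sections.} Let $\MM$ be a symmetric, very ample, rigidified line bundle on $X$, with its canonical metrics and N\'eron--Tate height $\hat h$. For $a\in X(\Qb)$ put
$$\PP_a=t_a^*\MM\otimes\MM^{-1}\otimes\MM_a^{-1}.$$
Choose $a_1,a_2,a_3$ such that $G$ is the fibre product of the $\Gm$-torsors of the $\PP_{a_i}$. For $j\in\Z^3$, put $a_j=\sum j_ia_i$. A point $x\in G$ gives a basis $e_j(x)$ of the fibre of $\PP_{a_j}$ at $\pi x$. At every place $v$, the function $\log\|e_j(x)\|_v$ is additive in both $j$ and $x$. For a given algebraic point $x$, it vanishes for almost all $v$.

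For $s$ in a fixed basis of $H^0(X,\MM)$ and $j\in[0,J]^3\cap\Z^3$, put
$$f_{s,j}(x)=s(\pi x+a_j)/e_j(x)\in\MM_{\pi x}\otimes\MM_{a_j}.$$
After trivialising the lines $\MM_{a_j}$, these are $n=h^0(\MM)(J+1)^3$ sections of $\pi^*\MM$. They are linearly independent, since different $j$ give different characters of the torus.

Compactify $G$ to a $(\mathbf P^1)^3$-bundle $\overline G$ over $X$, and let $Z_1,Z_2,Z_3$ be the three zero divisors. Each $Z_i$ is numerically equivalent to the corresponding divisor at infinity, from which it is disjoint. So $Z_i$ is nef and $Z_i^2\equiv0$. The $f_{s,j}$ extend to sections of
$$\LL_J=\pi^*\MM\otimes\OO_{\overline G}\big(J(Z_1+Z_2+Z_3)\big).$$
This bundle is ample for $J\geq1$, because $Z_1+Z_2+Z_3$ is nef and relatively ample. We have $\deg_{\LL_J}\overline G=c_1J^3$ with $c_1>0$.

Let $H\neq0$ be a connected subgroup. Then $\deg_{\LL_J}\overline H$ is a nonzero polynomial in $J$ with non-negative integer coefficients. Its constant term is zero, because $H$ contains a nontrivial torus. Thus
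\begin{equation}\label{degH}
\deg_{\LL_J}\overline H\geq J.
\end{equation}

\emph{Step 2: a nonzero determinant.} Let $k_0$ be a number field over which the data are defined, and let $v_0$ be its place induced by $L$. After replacing the $\gamma_i$ by multiples, there is an analytic homomorphism
$$\omega\colon\{|t|_p\leq1\}\to G,$$
defined over $k_{0,v_0}$, such that $\gamma_i=\omega(t_i)$ with $|t_i|_p\leq1/p$.

We will choose a large integer $q$ prime to $p$, and then let $S\to\infty$. The positive constants $c_i$ depend on neither $q$ nor $S$. Put $\nu=|G[q]|$ and
$$\Xi=\{x\in G(\Qb):qx=b_1\gamma_1+b_2\gamma_2\text{ for some integers }0\leq b_1,b_2\leq S\}.$$
Let $J$ be the largest integer with $c_1J^3\leq\nu S^2$. Then
\begin{equation}\label{sizes}
J\asymp_qS^{2/3},\qquad \nu S^2/c_1<n\ll_qS^2.
\end{equation}

Suppose that a nonzero combination of the $f_{s,j}$ vanishes on $\Xi(\delta)$, and let $H$ be given by Lemma \ref{zero}. Since $|\Xi|=\nu(S+1)^2>c_1J^3$, we have $H\neq0$. By \eqref{star}, the set $\Xi$ meets at least $(S+1)^2$ cosets of $H$. Then \eqref{degH} gives $J\leq\nu$, which is false for large $S$. So there are points $x_1,\dots,x_n\in\Xi(\delta)$ with
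$$0\neq\Delta:=\det\big(f_{s,j}(x_i)\big)\in\bigotimes_i\MM_{\pi x_i}\otimes\bigotimes_{s,j}\MM_{a_j}.$$

\emph{Step 3: arithmetic estimates.} The points $x_i$ are defined over a number field $k\supset k_0$ depending only on $q$. Put $d_v=[k_v:\Q_v]/[k:\Q]$. Since $\hat h$ is quadratic,
\begin{equation}\label{low}
\sum_vd_v\log\|\Delta\|_v=-\sum_i\hat h(\pi x_i)-\sum_{s,j}\hat h(a_j)\geq-c_2n\big(S^2/q^2+J^2\big).
\end{equation}
The sections $s$ have bounded norm at every place, and norm at most $1$ at almost all places. By additivity, $\big|\log\|e_j(x_i)\|_v\big|\leq C_vJS$. Here $C_v$ depends only on the place of $k_0$ below $v$, and is zero for almost all places. Hence
\begin{equation}\label{away}
\sum_{v\nmid v_0}d_v\log\|\Delta\|_v\leq c_3n(JS+\log n).
\end{equation}

\emph{Step 4: the analytic estimate.} Let $v\mid v_0$, and embed $k_v$ in $L$ over $k_{0,v_0}$. Since $p\nmid q$, we can write
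$$x_i=\omega(z_i)+\zeta_i,\qquad|z_i|_p\leq1/p,\quad\zeta_i\in G[q].$$
For each $\zeta\in G[q]$, trivialise the pull-back of $\MM$ to the closed unit disc under $t\mapsto\pi(\omega(t)+\zeta)$. The norm of the trivialisation is bounded above and below in terms of $q$ alone. Choose bases of the lines $\MM_{a_j}$ with norms in $[1,p]$.

The points $\omega(t)+\zeta$ are bounded, so $\|e_j\|_v=1$ on them. Thus $f_{s,j}(\omega(t)+\zeta)$ is a power series in $t$ whose coefficients are bounded in terms of $q$ alone.

Let $n_\zeta$ be the number of $i$ with $\zeta_i=\zeta$, and expand the rows of $\Delta$ in powers of the $z_i$. In a nonzero term, rows with the same $\zeta$ must use distinct powers. Since $\sum_\zeta n_\zeta^2\geq n^2/\nu$,
$$\log\|\Delta\|_v\leq-\log p\sum_\zeta\binom{n_\zeta}{2}+O_q(n)\leq-\frac{n^2\log p}{2\nu}+O_q(n).$$
The sum of the $d_v$ over $v\mid v_0$ does not depend on $k$. So \eqref{sizes} gives
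\begin{equation}\label{at}
\sum_{v\mid v_0}d_v\log\|\Delta\|_v\leq-c_4nS^2+O_q(n).
\end{equation}

Combining \eqref{low}, \eqref{away} and \eqref{at}, and dividing by $n$, we obtain
$$c_4S^2\leq c_2S^2/q^2+O_q(S^{5/3}).$$
This is false if $q^2>c_2/c_4$ and $S$ is large.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $\sigma_i\colon F\to\Q_p$ be the embedding given by $\wp_i$, and put $u_i=u_{\sigma_i}$. The $\sigma_i$ are pairwise inequivalent. By Proposition \ref{GP}, any $r(r-1)+1$ of the $u_i$ span $V^*$.

By (H1) and Lemma \ref{frob}, there are a bilinear form $h_0$ and constants $\alpha_i\in L^\times$ such that
$$h_\epsilon=h_0+\sum_{i=1}^m\epsilon_i\alpha_i\,u_i\otimes u_i.$$
Each $u_i\otimes u_i$ has rank at most one, so $f(\epsilon)=\det h_\epsilon$ is a multilinear polynomial of degree at most $r$. By the Cauchy--Binet formula, for $|I|=r$ the coefficient of $\prod_{i\in I}\epsilon_i$ is
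$$\det\big((u_i)_{i\in I}\big)^2\prod_{i\in I}\alpha_i.$$

If $m>r(r-1)$, this is nonzero for some $I$. For each choice of the signs outside $I$, the polynomial $f$ remains a nonzero multilinear polynomial in the signs in $I$. It is therefore nonzero for some choice of those signs. This gives $2^{m-r}$ non-degenerate pairings.

Removing bases one at a time, we find $k\geq(m-r(r-1))/r$ pairwise disjoint sets $I$ with nonzero coefficient. Apply to the coefficients of $f$ a $\Q$-linear map $L\to\R$ that sends these $k$ coefficients to numbers of absolute value at least $1$. The resulting real polynomial vanishes at every $\epsilon$ at which $f$ does.

We now use the theorem of Meka, Nguyen and Vu \cite[Theorem 1.6]{MNV}. Suppose that a real multilinear polynomial of degree $r$ has $k$ monomials of degree $r$ in disjoint sets of variables, with coefficients of absolute value at least $1$. Then it vanishes on a proportion $O_{r,\eta}(k^{-1/2+\eta})$ of the sign vectors. This proves the second assertion.
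\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
By Proposition \ref{GP}, a nonzero vector of $V$ is killed by $u_\sigma$ for a proportion at most $r(r-1)/d$ of the embeddings $\sigma$. Choose $\sigma_1,\sigma_2,\dots$ independently and uniformly at random, and let $V_j$ be the common kernel of $u_{\sigma_1},\dots,u_{\sigma_j}$.

(1) Given $V_j\neq0$, the dimension drops at the next step with probability at least $1-r(r-1)/d$. So $V_r=0$ with probability at least $(1-r(r-1)/d)^r$.

(2) By Lemma \ref{single}, the form $\mathfrak q(v)=h^{\rm cm}(v,v)$ is nonzero on $V_0=V$. Suppose that it is nonzero on $V_j$, and that $\dim V_j\geq2$. Then it vanishes identically on at most two hyperplanes of $V_j$. Choose nonzero $v_1,v_2\in V_j$ such that each of those hyperplanes contains one of them.

With probability at least $1-2r(r-1)/d$, the form $u_{\sigma_{j+1}}$ kills neither $v_1$ nor $v_2$. In that case $V_{j+1}$ is a hyperplane of $V_j$ on which $\mathfrak q\neq0$. Hence, with probability at least $(1-2r(r-1)/d)^{r-1}$, the space $V_{r-1}$ is a line on which $\mathfrak q\neq0$.

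In both parts a successful sequence has distinct terms, and the set $I$ of its terms has $R_I\neq0$. So the same lower bounds hold for the proportion of sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
Let $\sigma$ and $\bar\sigma$ be the two embeddings of $E$, and let $u$ and $u'$ be the corresponding logarithms on $\Gamma\otimes L$. Neither vanishes on a nonzero element of $\Gamma$. Call $\ell$ \emph{bad} if its four pairings are all degenerate.

Let $h$ be one of the four pairings. It is symmetric by Lemma \ref{basic}. By (H1), the four pairings are
$$h+x\,u\otimes u+x'\,u'\otimes u',$$
where $x$ and $x'$ each take two values. The determinant $f(x,x')$ has degree at most one in each variable. So if $\ell$ is bad, then $f$ is identically zero.

We claim that if $\ell$ is bad, then $\ker u\cap\ker u'$ is a line $Lv$, and $h(v,\Gamma)=0$.

In case (a) we may take $u'=u\circ c$. The forms $u$ and $u'$ are then independent, and their common kernel is a line $Lv$ inside the two-dimensional eigenspace of $c$. Complete $v$ to a basis $v,w,w'$ with $(u,u')(w)=(1,0)$ and $(u,u')(w')=(0,1)$. The coefficient of $xx'$ in $f$ is $h(v,v)$, which must vanish. The coefficients of $x$ and $x'$ are then $-h(v,w')^2$ and $-h(v,w)^2$, which proves the claim.

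In case (b), the vanishing of the coefficient of $xx'$ shows that $u$ and $u'$ are proportional. Take a basis $v,w$ with $u(v)=0$ and $u(w)=1$. The coefficient of $x$ is $h(v,v)$, which must vanish. The constant term is then $-h(v,w)^2$, and the claim follows.

Now apply Lemma \ref{basic}(2). Distinct $\Z_p$-extensions give non-proportional pairs $(\ell_\sigma,\ell_{\bar\sigma})$. If two of them are bad, then
\begin{equation}\label{beta}
\beta_\sigma(v,Q)=\beta_{\bar\sigma}(v,Q)=0\qquad\text{for all }Q\in\Gamma.
\end{equation}
In case (a), for an eigenvector $Q$ of $c$ we have
$$\beta_{\bar\sigma}(v,Q)=\beta_\sigma(cv,cQ)=\pm\beta_\sigma(v,Q).$$
So \eqref{beta} also follows from a single bad $\ell$ with $\ell_\sigma\neq\pm\ell_{\bar\sigma}$, that is, one which is neither cyclotomic nor anticyclotomic. It remains to show that \eqref{beta} is impossible.

Choose points $Q_j\in C(E)$ forming a basis of $\Gamma$, and let $G_0$ be the fibre product over $C$ of the $G_{Q_j}$. In both cases $v=y_1P_1+y_2P_2$ for two independent points $P_1,P_2\in C(E)$. After scaling, these have lifts $z_1,z_2\in G_0(E)$ with integral components. Put
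$$\begin{array}{lll}
G=G_0^\sigma,&\gamma_i=\sigma z_i&\text{in case (a)},\\
G=G_0^\sigma\times G_0^{\bar\sigma},&\gamma_i=(\sigma z_i,\bar\sigma z_i)&\text{in case (b)}.
\end{array}$$
The points $\gamma_1,\gamma_2$ are bounded and independent. By \eqref{beta},
$$y_1\log\gamma_1+y_2\log\gamma_2=0.$$

Let $H$ be the identity component of the Zariski closure of the group they generate. It surjects onto the abelian quotient of $G$; in case (b) this uses that $C^\sigma$ and $C^{\bar\sigma}$ are not isogenous. If $H$ did not contain the maximal torus, the push-out of $G$ by some nontrivial character would split. This contradicts the independence of the $Q_j$, so $H=G$. But the maximal torus of $G$ has dimension $3$ in case (a) and $4$ in case (b), contradicting Theorem \ref{six}.
\end{proof}

\begin{remark}
For the cyclotomic pairing on a rank two elliptic curve over $\Q$, the same construction gives a torus of dimension $2$. To exclude it one would need a semi-abelian analogue of the four exponentials statement. In the proof of Theorem \ref{six}, the parameter $J$ would then be of order at least $S$, and the error terms would no longer be negligible.
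\end{remark}

\end{document}
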